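\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem*{Notation}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{Nodal rational curves on K3 surfaces via Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be an even lattice of signature $(1,1)$ and $L\in\Lambda$ a big and nef class. We show that on the general
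$\Lambda$-polarised K3 surface $|L|$ contains an integral nodal rational curve, unless $L$ has degree one on an elliptic
pencil. This gives a short proof of a theorem of Chen, Gounelas and Liedtke, under the weakest possible hypothesis. The
curves are deformations of explicit configurations on Kummer surfaces.
\end{abstract}

\maketitle

\section{Introduction}

Chen \cite{chen} found integral nodal rational curves in every multiple of the polarisation of a general K3 surface of
degree at least four. Chen, Gounelas and Liedtke \cite{cgl} extended this to K3 surfaces polarised by a lattice of rank
two, provided that the lattice has even determinant or the class is positive enough. We give a simpler proof of their
theorem, in the following stronger form (the two statements are compared in Section \ref{sec:main}).

\begin{thmA}
Let $\Lambda$ be an even lattice of signature $(1,1)$, and let $L\in\Lambda$ be big and nef on the general
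$\Lambda$-polarised K3 surface. Then on the general such surface $|L|$ contains an integral nodal rational curve, unless
$LF=1$ for some $F\in\Lambda$ with $F^2=0$.
\end{thmA}

In the excluded case $|L|$ has no integral member at all.

The proof in \cite{cgl} uses two different degenerations to unions of rational surfaces. It requires rational curves with
prescribed tangencies to an anticanonical curve, an analysis of $(-2)$-curves in their limits, and the deformation theory
of the tangencies. We need none of these, as all our surfaces are smooth K3 surfaces. The argument rests on two
observations. First, elliptic curves on an abelian surface meet transversally, so Kummer surfaces carry nodal
configurations of smooth rational curves of arbitrarily large degree. Second, one may attach several copies of a
$(-2)$-curve $R$ to such a configuration. When $R$ disappears in a deformation, the resulting non-reduced curve becomes
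nodal, because its local branches have intersection numbers $0$ and $1$.

The first observation goes back to Mori and Mukai \cite{mm}, who applied it to a primitive class. For non-primitive
classes, Bogomolov, Hassett and Tschinkel \cite[\S3]{bht} noted that transversal examples were lacking, and used stable
maps to obtain integral rational curves without controlling the singularities; see also \cite[Appendix A]{cgl2} for rank
two. Attaching copies of a $(-2)$-curve is the device behind the formula of Abramovich--Bertram and Vakil \cite{ab,vakil}.
From \cite{cgl} we borrow the idea of embedding $\Lambda$ in a fixed lattice by sums of squares and then normalising $L$
by reflections. We use no result of \cite{chen,cgl,cgl2}, and we do not discuss the two lattices of rank four that are
also treated in \cite{cgl}.

\begin{Notation}
We work over $\CC$, and deformations are small and analytic. A \emph{nodal} curve is reduced with at worst ordinary double
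points. For a K3 surface $X$ and $\Lambda\subset\Pic(X)$, we write $\Def(X,\Lambda)$ for the smooth germ in the Kuranishi
space $\Def(X)$ along which $\Lambda$ stays algebraic. If $\Lambda$ is a primitive hyperbolic sublattice, then
$\Pic(X_t)=\Lambda$ for very general $t\in\Def(X,\Lambda)$. The hyperbolic plane is denoted by $U$, and $q(v)=v^2/2$.
Standard facts on K3 surfaces can be found in \cite{huy}.
\end{Notation}

\section{Deformations of Kummer surfaces}\label{sec:kummer}

In this section we give a criterion for a tree of rational curves to deform to an integral nodal curve, and we construct
the configurations to which it will be applied.

\subsection{Trees of rational curves}

A \emph{tree} is a connected projective nodal curve of arithmetic genus zero. The following lemma is well known, cf.\
\cite{ran,bht}.

\begin{Lemma}\label{lem:deform}
Let $f\colon T\to X$ be an unramified morphism from a tree to a K3 surface, and let $L=f_*[T]$. Then $f$ extends to a
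family $f_t\colon T_t\to X_t$ over $\Def(X,L)$.
\end{Lemma}

\begin{proof}
The normal bundle of $f$ is $\omega_T$, which has $h^0=0$ and $h^1=1$ (see \cite[\S4]{bht}). The deformation space of the
pair $(X,f)$ is therefore a subgerm of $\Def(X)$ defined by at most one equation. Its support lies in the smooth
hypersurface $\Def(X,L)$, and so equals it.
\end{proof}

In particular, a smooth rational curve deforms whenever its class does. We keep the same name for the deformed curve.

Let $C\subset X$ be a connected curve whose components are smooth and rational. Let $R_1,\dots,R_r$, with $r\ge0$, be
disjoint smooth rational curves such that $C+R_1+\dots+R_r$ is nodal. Normalise enough nodes of $C$ to obtain a tree, and
for each $j$ glue on one copy of $R_j$ at each of $a_j\ge0$ distinct points of $C\cap R_j$. This gives a tree $T$ and an
unramified morphism
\begin{equation}\label{eq:tree}
f\colon T\to X,\qquad f_*[T]=L=C+a_1R_1+\dots+a_rR_r .
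\end{equation}
Each node of $T$ divides $T$ into two \emph{halves}, whose classes add up to $L$.

\begin{Proposition}\label{prop:criterion}
Let $\Lambda\subset\Pic(X)$ be a primitive hyperbolic sublattice which contains $L$ but does not contain the class of any
half of $T$. Then for very general $t\in\Def(X,\Lambda)$, the linear system $|L|$ on $X_t$ contains an integral nodal
rational curve.
\end{Proposition}

\begin{proof}
Deform $f$ by Lemma \ref{lem:deform}. If a node of $T$ survived in $T_t$, the classes of its halves would lie in
$\Pic(X_t)=\Lambda$. Hence $T_t\cong\PP^1$. Away from the $R_j$, the map $f$ is an embedding except for transversal double
points, and this property is open. It remains to study $f_t$ near $R=R_j$.

In a thin tubular neighbourhood $W$ of $R$, the curve $C$ is a union of disjoint discs $\Delta_n$, each meeting $R$
transversally in one point. The map $f$ embeds the connected components of $f^{-1}(W)$ as the curves
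$\Delta_n+\epsilon_nR$, where $\epsilon_n=1$ if a copy of $R$ was glued to $\Delta_n$ and $\epsilon_n=0$ otherwise. They
deform to smooth connected curves $\Delta_{n,t}$, which make up the image of $f_t$ near $R$. Their boundaries stay
disjoint, so their intersection numbers are defined and independent of $t$. For $n\ne k$ we get
\[
\Delta_{n,t}\,\Delta_{k,t}=(\Delta_n+\epsilon_nR)(\Delta_k+\epsilon_kR)
=\epsilon_n+\epsilon_k-2\epsilon_n\epsilon_k=(\epsilon_n-\epsilon_k)^2 .
\]
By positivity of intersections, two of these curves are disjoint if $\epsilon_n=\epsilon_k$, and meet transversally in one
point otherwise. Among any three of them two are disjoint, so there are no triple points. Thus $f_t$ is birational onto a
nodal curve.
\end{proof}

\subsection{Kummer surfaces}

Let $X$ be the Kummer surface of an abelian surface $A$, with exceptional curves $E_p$ for $p\in A[2]$. Push-forward gives
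a primitive embedding $\HH^2(A,\ZZ)\to\HH^2(X,\ZZ)$, $v\mapsto\hat v$. It doubles the intersection form, and its image is
orthogonal to the $E_p$ \cite[\S14.3]{huy}.

An elliptic curve $G\subset A$ which meets $A[2]$ does so in four points. Its image is a smooth rational curve
$\overline G\subset X$ with
\begin{equation}\label{eq:class}
2\overline G=\widehat G-\sum_{p\in G\cap A[2]}E_p .
\end{equation}
Two elliptic curves in $A$ with a common tangent coincide. So the curves $\overline G$ and $E_p$ meet pairwise
transversally, and two curves of the form $\overline G$ never meet on an $E_p$.

Each of our configurations contains the images $C_\pm$ of two such curves $G_\pm$ with classes $\ell\pm m$, where
$\ell m=0$ and $\ell^2=-m^2>0$. If $G_+$ and $G_-$ meet $A[2]$ in the same set $\Pi$, then
\begin{equation}\label{eq:pair}
C_++C_-+\sum_{p\in\Pi}E_p\quad\text{is a connected nodal curve of class }\hat\ell .
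\end{equation}

\begin{Remark}\label{rem:comb}
Our trees will all be \emph{combs}. By this we mean a chain running from $C_+$ to $C_-$, with single components, the
\emph{teeth}, attached to it. The class $\hat m$ will be orthogonal to $\Lambda$ and to all components other than $C_\pm$.
The halves at a node of the chain then have degree $\pm m^2\neq0$ against $\hat m$, so they are not in $\Lambda$. The
condition on halves in Proposition \ref{prop:criterion} thus reduces to the following: \emph{no tooth has its class in
$\Lambda$.}
\end{Remark}

\subsection{Products of elliptic curves}\label{subsec:products}

Fix integers $\beta,\gamma\ge1$ and take
\[
A=B\times B',\qquad B=\CC/(\beta^{-1}\ZZ+\ii\ZZ),\qquad B'=\CC/(\ZZ+\ii\gamma^{-1}\ZZ).
\]
We arrange the curves $E_{jk}$ in \emph{columns} $j\in B[2]$ and \emph{rows} $k\in B'[2]$, and number the columns
$1,\dots,4$ in any order. Let $V_j$ and $S_k$ be the images of $\{j\}\times B'$ and $B\times\{k\}$ in $X$. The two
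projections give elliptic fibrations on $X$ with fibre classes
\[
F=2V_j+\sum_kE_{jk},\qquad F'=2S_k+\sum_jE_{jk},\qquad FF'=2 .
\]
Put $S=S_0$, $P_j=E_{j0}$ and $R_j=F-P_j$. The classes $F,S,R_1,\dots,R_4$ span a lattice
\begin{equation}\label{eq:sigma}
\Sigma\cong\begin{bmatrix}0&1\\1&-2\end{bmatrix}\oplus\langle-2\rangle^{\oplus4},
\end{equation}
which contains $F'=2S+\sum P_j$. It is primitive in $\Pic(X)$, because the first summand is unimodular and $V_j$ has
degree $-1$ on $R_j$ and $0$ on the other five generators. The curves $E_{jk}$ with $k\ne0$ are orthogonal to $\Sigma$, so
they do not lie in it.

The elliptic curves $\{(u,\pm u):u\in\CC\}\subset A$ have degree $\beta$ over $B$ and degree $\gamma$ over $B'$. Their
classes are $\ell\pm m$, where $\hat\ell=\gamma F+\beta F'$ and $m\in\HH^1(B)\otimes\HH^1(B')$. In particular $\hat m$ is
orthogonal to all $V_j$, $S_k$ and $E_{jk}$. The $2$-torsion points of both curves are given by
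$u\in\{0,\frac12,\frac\ii2,\frac{1+\ii}2\}$. We translate these curves in two ways.

\begin{Construction}\label{con:even}
Let $G_\pm=\{(u,\frac{\ii}{2\gamma}\pm u)\}$. These curves are exchanged by the involution $\iota=(1,-1)$ of $A$, so they
meet $A[2]$ in the same set $\Pi$, and \eqref{eq:pair} is a nodal curve of class $\gamma F+\beta F'$. The set $\Pi$ has at
most two points in each column, and exactly one if $\beta=1$. It has one point in row $0$ if $\gamma$ is odd, and none if
$\gamma$ is even.
\end{Construction}

\begin{Construction}\label{con:odd}
Let $\gamma$ be even, and let $G_+=\{(u,u)\}$ and $G_-=\{(u+\frac1{2\beta},-u)\}$. Each of these curves contains two
points of row $0$ and two points of row $\frac12$, and together they contain all eight. If $(u,u)\in G_+\cap G_-$, then
$\mathrm{Re}(2u)\in\frac1{2\beta}+\frac1\beta\ZZ$, so $u$ is $2$-torsion neither in $B$ nor in $B'$. Hence $C_+\cap C_-$
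avoids all $V_j$ and $S_k$. Together with \eqref{eq:class}, this shows that
\[
C_++C_-+S_{1/2}+\sum_jE_{j,1/2}
\]
is a connected nodal curve of class $\gamma F+\beta F'+\frac12(F'-\sum P_j)=\gamma F+\beta F'+S$, with no node on any
$V_j$.
\end{Construction}

On $X$ the class $R_j$ is represented by the non-reduced divisor $2V_j+\sum_{k\neq0}E_{jk}$. We now deform $X$ so that it
becomes a smooth curve. In each column $j$ choose an exceptional curve $N_j\ne P_j$. Let $X_t$ be a very general
deformation of $X$ preserving the classes in $\Pic(X)$ orthogonal to $N_1,\dots,N_4$. Then $\Sigma\subset\Pic(X_t)$, the
four curves $N_j$ disappear, and the other twelve $E_p$ survive.

\begin{Lemma}\label{lem:smoothing}
On $X_t$ the classes $R_j$ are represented by disjoint smooth rational curves. Let $C\subset X$ be a nodal curve, disjoint
from the $N_j$, whose components are of the form $E_p$ or $\overline G$. Suppose that at every node of $C$ lying on some
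$V_j$, the two components are exchanged by $\iota$. Then $C+R_1+\dots+R_4$ is nodal on $X_t$.
\end{Lemma}

\begin{proof}
The pencils $|F|$ and $|F'|$ deform, and give morphisms $\varphi_t\colon X_t\to\PP^1\times\PP^1$ of degree two. Let
$\iota_t$ be the covering involution, so that $\iota_0=\iota$, and let $D_t$ be the branch curve, of bidegree $(4,4)$. The
curve $D_0$ consists of four vertical and four horizontal lines, and its nodes are the images of the $E_p$. In $D_t$ the
four nodes $\varphi_0(N_j)$ are smoothed and the other twelve persist.

Let $\lambda$ be the vertical line through the node $\varphi_t(P_j)$. It is not a component of $D_t$, since
$\varphi_0(N_j)$ has been smoothed. So $\lambda$ meets $D_t$ with total multiplicity $4$, of which $\varphi_t(P_j)$
contributes at least $2$. At each of the two other surviving nodes of column $j$, the curve $D_t$ has a nearly horizontal
branch, which $\lambda$ must cross. The multiplicities are therefore $2,1,1$, and there are no further intersections.
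Hence $\varphi_t^*\lambda=P_j+R_j$, where $R_j$ is a smooth double cover of $\lambda$ branched at the last two points only.
The curves $R_j$ are thus rational, and they lie in different fibres of $|F|$.

As $t\to0$, the curve $R_j$ tends to $2V_j+\sum_{k\ne0}E_{jk}$. Let $x$ be a smooth point of the support $Z$ of this
divisor. If $x\notin V_j$, then near $x$ the curve $R_j$ is a single disc. If $x\in V_j$, then $R_j\to\lambda$ is unramified
near $x$, so there $R_j$ consists of two disjoint discs exchanged by $\iota_t$. In both cases the discs are holomorphic
graphs converging to $Z$, so their tangent directions converge as well.

A component $E_p\ne P_j$ of $C$ has $E_pR_j=0$ and is disjoint from $R_j$ on $X_t$. Every other component meets $Z$
transversally at smooth points of $Z$, and is therefore transversal to $R_j$ on $X_t$. A triple point can only arise near
a point $x\in Z$ where two of these other components meet. Then $x\in V_j$, and the two components are exchanged by
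$\iota$.

Now $\iota_t$ acts as $1$ on the span of $F$, $F'$ and the curves contracted by $\varphi_t$, and as $-1$ on the orthogonal
complement. So it agrees with $\iota$ on classes orthogonal to the $N_j$. A smooth rational curve is determined by its
class, so $\iota_t$ still exchanges the two components. It therefore fixes their unique intersection point near $x$, and a
fixed point lies on neither of the two discs.
\end{proof}

The lemma applies to the curves of both constructions, and also after adding or removing one $P_j$. Indeed, these curves
satisfy the condition on nodes, and in each column they miss an exceptional curve other than $P_j$.

\section{Nodal rational curves in Picard rank two}\label{sec:main}

In this section we prove Theorem A. We restate it together with the three cases that make up \cite[Theorem 3.1]{cgl}.

\begin{Theorem}\label{thm:main}
Let $\Lambda$ be an even lattice of signature $(1,1)$, let $M_\Lambda$ be the moduli space of $\Lambda$-polarised K3
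surfaces, and let $L\in\Lambda$ be big and nef on a general $X\in M_\Lambda$. Assume that
\begin{equation}\label{eq:star}
\text{there is no }F\in\Lambda\text{ with }F^2=0\text{ and }LF=1 .
\end{equation}
Then $|L|$ contains an integral nodal rational curve for every $X$ in a dense Zariski-open subset of $M_\Lambda$.
Condition \eqref{eq:star} holds in each of the following cases, where $L_i\in\Lambda$ and $LL_i>0$:
\begin{enumerate}
\item[A1.] $\det\Lambda$ is even;
\item[A2.] $L=L_1+L_2+L_3$ with all $L_i^2>0$;
\item[A3.] $L=L_1+L_2$ with $L_1^2>0$ and $L_2^2=-2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Case A2 includes all sums of three ample classes. In \cite{cgl}, case A3 carries further numerical conditions. Condition
\eqref{eq:star} cannot be weakened: if it fails, then $L$ is a section plus a multiple of the fibre of an elliptic
fibration, and the section is a fixed component of $|L|$ \cite[\S2.3]{huy}.
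\end{Remark}

\subsection{The proof of Theorem \ref{thm:main}}

We first check the last assertion. If \eqref{eq:star} fails, then $F$ and $L$ span a unimodular lattice, so $\Lambda\cong U$
and A1 fails. In case A2 we would have $L_iF\geq1$ by the Hodge index theorem, and so $LF\ge3$. Finally, write $L=dF+F^*$
with $(F^*)^2=0$, $FF^*=1$ and $d\ge1$. The only classes of square $-2$ are $\pm(F^*-F)$. In case A3 this forces
$L_2=F^*-F$, and then $L_1=(d+1)F$ has square zero.

For the main assertion, it suffices to find one K3 surface $X$, one primitive embedding $\Lambda\subset\Pic(X)$ and one map
\eqref{eq:tree} of class $L$ to which Proposition \ref{prop:criterion} applies. Indeed, $L$ is then nef on the very general
$X_t$, being the class of an integral curve of positive square. The element of the Weyl group of $\Lambda$ which carries the
ample cone of $X_t$ to the chamber defining $M_\Lambda$ therefore fixes $L$. So the required curve exists at the very general
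point of an analytic open subset of $M_\Lambda$. The locus where it exists is constructible, and $M_\Lambda$ is irreducible
because $\Lambda$ has rank two (\cite[Theorem 1.14.4]{nikulin} and \cite[Proposition 5.6]{dolgachev}). Hence this locus
contains a dense Zariski-open set.

The general construction has three steps.
\begin{enumerate}
\item We embed $\Lambda$ in the lattice $\Sigma$ of \eqref{eq:sigma} and bring $L$ into a normal form.
\item We write $L$ as a curve from Section \ref{subsec:products} plus multiples of the $R_j$.
\item We make the $R_j$ smooth by Lemma \ref{lem:smoothing} and attach them as teeth.
\end{enumerate}
Two special cases escape this construction, and we begin with them. In both, a reduced curve on a Kummer surface is enough.

\begin{proof}[Proof of Theorem \ref{thm:main} when $q$ takes only even values]
Here $\Lambda$ is obtained by doubling the form of an even lattice $\Lambda_0$. Let $\ell\in\Lambda_0$ correspond to $L$,
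and let $e_n,f_n$ be the standard basis of the $n$-th summand of $U^{\oplus3}$. A basis $v,w$ of $\Lambda_0$ gives the
primitive embedding
\[
v\mapsto e_1+\tfrac12v^2f_1,\qquad w\mapsto (vw)f_1+e_2+\tfrac12w^2f_2 .
\]
Put $m=e_3-\frac12\ell^2f_3$. Every primitive hyperbolic sublattice of $U^{\oplus3}$ is the N\'eron--Severi lattice of an
abelian surface \cite[Corollary 1.9]{morrison}; let $A$ be such a surface for $\Lambda_0\oplus\ZZ m$. We may assume that
$\ell$ is ample. The classes $\ell\pm m$ are primitive, isotropic and of positive degree, so they are the classes of elliptic
subgroups $G_\pm\subset A$ \cite{kani}. The class of $G_\pm$ is Poincar\'e dual to the wedge product of a basis of
$\HH_1(G_\pm,\ZZ)$. As the two classes agree modulo $2$, the subgroups $G_\pm$ have the same $2$-torsion points.

On the Kummer surface of $A$, the map $v\mapsto\hat v$ embeds $\Lambda$ primitively, and \eqref{eq:pair} is a curve of
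class $L$. Join $C_+$ to $C_-$ through one $E_p$ and attach the other three as teeth. They are orthogonal to $\Lambda$, so
we conclude by Remark \ref{rem:comb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $\Lambda$ has a basis $L,z$ with $z^2<0$]
Write $L^2=4\gamma-2\delta$ and $Lz=2\mu+\epsilon$ with $\delta,\epsilon\in\{0,1\}$. Take the curve of Construction
\ref{con:even} with $\beta=1$, and if $\delta=1$ remove its exceptional component in column $1$. The resulting curve $C$
satisfies $C^2=L^2$, $CF=2$ and $CV_3=CV_4=1$.

Choose distinct points $p_1,\dots,p_4$ in columns $1$ and $2$, and a point $p_5$ in column $3$, all outside $\Pi$. Put
$(Y,Y')=(V_3,E_{p_5})$ if $\epsilon=1$ and $(Y,Y')=(E_{p_5},V_3)$ if $\epsilon=0$. By Lagrange's theorem we can write
$-q(z)-1=n_1^2+\dots+n_4^2$. Then
\[
L\mapsto C,\qquad z\mapsto\mu F+Y+n_1E_{p_1}+\dots+n_4E_{p_4}
\]
is an isometric embedding. It is primitive because $LV_4=1$, $zV_4=0$ and $zY'=1$. Form a comb from $C$ as in the previous
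case. A tooth $E_p$ lying in $\Lambda$ would lie in $\Lambda\cap F^\perp=\ZZ z$ and so equal $\pm z$. This is impossible,
since $zE_p\in\{0,1\}$ for $p\in\Pi$.
\end{proof}

For the remaining cases we view $\Sigma$ as an abstract lattice with basis $F,S,R_1,\dots,R_4$, and put $P_j=F-R_j$ and
$F'=2S+\sum P_j$ as before.

\begin{Lemma}\label{lem:lattice}
Suppose that $q$ takes an odd value on $\Lambda$. Then there is a primitive embedding $\Lambda\subset\Sigma$ such that
$\Lambda$ contains no $R_j$ and no $P_j$, and
\begin{equation}\label{eq:normal}
L=(c+2\epsilon)F+\beta F'+\epsilon S+\sum_{j=1}^4a_jR_j
\end{equation}
with integers $c\ge0$, $\epsilon\in\{0,1\}$ and $0\le a_j\le\beta$.
\end{Lemma}

\begin{proof}
We first find a primitive $z\in\Lambda$ with $q(z)<0$ and $q(z)\not\equiv0,3,7\pmod 8$. Take a vector on which $q$ is odd,
add a large even multiple of a vector of negative square, and divide by the content. This gives a basis $v,v'$ with
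$\alpha=q(v)$ odd and negative. If $\alpha\equiv1\pmod4$, take $z=v$. Otherwise consider
$q(v'+kv)=\alpha k^2+\mu k+\nu$. This is negative for large $k$, so only the residue of $k$ modulo $8$ matters. If $\mu$
is odd, the values at $k=0$ and $k=2$ differ by $2$ modulo $4$, so one of them is $1$ or $2$ modulo $4$. If $\mu$ is even,
shift $k$ so that $8\mid\mu$. The values at $k=0,1,2$ are then $\nu$, $\nu+\alpha$, $\nu+4$ modulo $8$. One of $\nu,\nu+4$
will do if $\nu$ is even, and one of $\nu,\nu+\alpha$ will do if $\nu$ is odd.

Now $-q(z)-1\not\equiv0,4,7\pmod8$, so it equals $n_2^2+n_3^2+n_4^2$ by Legendre's three-square theorem. Complete $z$ to
a basis $w,z$. Then
\[
w\mapsto S+(q(w)+1)F,\qquad z\mapsto(wz)F+R_1+n_2R_2+n_3R_3+n_4R_4
\]
is a primitive embedding. Suppose that $r=xw+yz$ has $q(r)=-1$ and even intersection with all of $\Sigma$. Then $x=rF$ is
even, so $y$ is odd. As $rw$ is even, so is $wz$. This gives $q(z)\equiv q(r)\equiv3\pmod4$, a contradiction. Hence $\Lambda$
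contains no $R_j$ or $P_j$, even after applying an isometry of $\Sigma$.

The class $H=7F+3S-\sum R_j$ has positive square and positive degree on the nine roots $S,R_j,P_j$. Apply an isometry of
$\Sigma$ so that $LH$ is positive and as small as possible. Then $L$ has non-negative degree on these roots, for otherwise
a reflection would lower $LH$. Writing $L=cF+b(2F+S)-\sum m_jR_j$, this says that $c\ge0$ and $0\le2m_j\le b$. Since
$F'=2(2F+S)-\sum R_j$, we obtain \eqref{eq:normal} with $b=2\beta+\epsilon$ and $a_j=\beta-m_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} in the remaining cases]
Embed $\Lambda$ as in Lemma \ref{lem:lattice}. If $\beta=0$, then $L^2>0$ forces $\epsilon=1$, so $LF=1$. Then $L$ and a
generator $z$ of $\Lambda\cap F^\perp$ form a basis of $\Lambda$. By \eqref{eq:star} we have $z\ne\pm F$, so $z^2<0$, and
this case has been treated.

So let $\beta\ge1$. In each of the three cases below we choose $\gamma$ and a curve $C$ on the Kummer surface of Section
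\ref{subsec:products}. We then pass to the surface $X_t$ of Lemma \ref{lem:smoothing}, on which $C+\sum R_j$ is nodal and
$\Lambda\subset\Sigma\subset\Pic(X_t)$ is primitive, and build a comb of class $L$ there. Note that $FR_j=SR_j=0$ and
$F'R_j=2$, and that the only $E_p$ meeting $R_j$ on $X_t$ is $P_j$.

\smallskip
\emph{Suppose that $\epsilon=0$ and $c>0$.} Let $C$ be the curve of Construction \ref{con:even} with $\gamma=c$, so that
$L=C+\sum a_jR_j$. At most one of the four $E_p\subset C$ is a $P_j$. Join $C_+$ to $C_-$ through that one if it exists, and
through any of the four otherwise. Attach the other three as teeth. All $2\beta$ points of $C\cap R_j$ lie on the chain, and
we attach copies of $R_j$ at $a_j$ of them.

\smallskip
\emph{Suppose that $\epsilon=0$ and $c=0$.} As $L^2>0$, we may assume that $a_1>0$. Take the curve of Construction
\ref{con:even} with $\gamma=1$, and number the columns so that it contains $P_1$. Removing $P_1$ leaves a curve $C$ of class
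$\beta F'+R_1$. Join $C_+$ to $C_-$ through one of the three remaining $E_p$ and attach the other two as teeth. The chain
meets $R_1$ in $2\beta-2\geq a_1-1$ points, and each other $R_j$ in $2\beta$ points. Attach $a_1-1$ copies of $R_1$, and
$a_j$ copies of $R_j$ for $j>1$.

\smallskip
\emph{Suppose that $\epsilon=1$.} Write $c+2=\gamma+\delta$ with $\gamma\geq2$ even and $\delta\in\{0,1\}$. Let $C$ be the
curve of Construction \ref{con:odd} plus $\delta P_1$. Since $F=P_1+R_1$, we have $L=C+\delta R_1+\sum a_jR_j$. Take a chain
$C_+$, $E_{j,1/2}$, $S_{1/2}$, $E_{j',1/2}$, $C_-$, and attach the other two curves of row $\frac12$ to $S_{1/2}$. If
$\delta=1$, attach $P_1$ to whichever of $C_\pm$ it meets. The chain meets each $R_j$ in $2\beta\ge a_j+1$ points. Attach
$a_1+\delta$ copies of $R_1$, and $a_j$ copies of $R_j$ for $j>1$.

\smallskip
In each case the comb has class $L$, and every tooth is an $R_j$, a $P_j$, or an $E_{jk}$ with $k\ne0$. None of these lies in
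$\Lambda$. The class $\hat m$ is orthogonal to $\Sigma$ and to all components other than $C_\pm$. By Remark \ref{rem:comb},
Proposition \ref{prop:criterion} applies, and the theorem follows.
\end{proof}

\begin{thebibliography}{CGL22b}

\bibitem[AB01]{ab}
D.~Abramovich and A.~Bertram, \emph{The formula $12=10+2\times1$ and its generalizations: counting rational curves on
$\mathbf F_2$}, Contemp. Math. \textbf{276} (2001), 83--88.

\bibitem[BHT11]{bht}
F.~Bogomolov, B.~Hassett and Yu.~Tschinkel, \emph{Constructing rational curves on K3 surfaces}, Duke Math. J.
\textbf{157} (2011), 535--550.

\bibitem[Che99]{chen}
X.~Chen, \emph{Rational curves on K3 surfaces}, J. Algebraic Geom. \textbf{8} (1999), 245--278.

\bibitem[CGL22a]{cgl}
X.~Chen, F.~Gounelas and C.~Liedtke, \emph{Rational curves on lattice-polarised K3 surfaces}, Algebr. Geom. \textbf{9}
(2022), 443--475; arXiv:1907.01208.

\bibitem[CGL22b]{cgl2}
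X.~Chen, F.~Gounelas and C.~Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. \textbf{171} (2022), 3283--3362;
arXiv:1907.01207.

\bibitem[Dol96]{dolgachev}
I.~Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. \textbf{81} (1996), 2599--2630.

\bibitem[Huy16]{huy}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Kan94]{kani}
E.~Kani, \emph{Elliptic curves on abelian surfaces}, Manuscripta Math. \textbf{84} (1994), 199--223.

\bibitem[MM83]{mm}
S.~Mori and S.~Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math.
\textbf{1016}, Springer, 1983, 334--353.

\bibitem[Mor84]{morrison}
D.~Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem[Nik80]{nikulin}
V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980),
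103--167.

\bibitem[Ran95]{ran}
Z.~Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. \textbf{97} (1995), 309--328.

\bibitem[Vak00]{vakil}
R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000), 53--84.

\end{thebibliography}

\end{document}
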